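\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\wm}{w_{\rm min}}
\newcommand{\eV}{\,{\rm eV}}
\numberwithin{equation}{section}

\title{Robust Cosmological Bounds on Neutrinos without a Parametrization of Dark Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive upper bounds on the sum $\Sigma$ of the neutrino masses which hold for every dark energy history with $w(z)\geq\wm$. We show that all such histories, in flat or closed space, obey an exact linear inequality among the distances measured with baryon acoustic oscillations and with the cosmic microwave background (CMB). A single Gaussian test then has guaranteed coverage over the whole function space, with no prior on $w(z)$ and no model for the growth of structure. For standard physics before recombination, the DESI DR2 distances and a Planck calibration independent of the late Universe give $\Sigma<0.16$, $0.31$ and $0.37$~eV at 95\% CL for $\wm=-1$, $-3/2$ and $-2$. The strongest previous bound free of a dark energy parametrization is $0.41$~eV; it relies on CMB lensing but imposes no floor on $w$. We also show that, in linear theory and at fixed acoustic scale, smooth dark energy with $w\geq-1$ cannot lens the CMB more than a cosmological constant does. Finally we use oscillation results to obtain the allowed ranges of the effective masses in single and neutrinoless double beta decay.
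\end{abstract}

\section{Introduction}

Flavor oscillations have shown that the three known neutrinos are mixtures of states with different masses $m_i$. Global analyses \cite{nufit} give, in round numbers,
\begin{equation}
\Delta m^2_{21}=7.5\times10^{-5}\eV^2,\quad
|\Delta m^2_{3\ell}|=2.5\times10^{-3}\eV^2,\quad
s_{12}^2=0.31,\quad s_{13}^2=0.022,
\label{eq:osc}
\end{equation}
where $s_{ij}=\sin\theta_{ij}$, and $\ell=1$ for the normal (N) ordering and $\ell=2$ for the inverted (I) one. They bound $\Sigma\equiv\sum_i m_i$ only from below, by $0.059$~eV (N) or $0.099$~eV (I).

In the laboratory the mass scale is probed by tritium $\beta$ decay and, for Majorana neutrinos, by neutrinoless $\beta\beta$ decay. In terms of the mixing matrix $U$ these measure
\begin{equation}
m_{\nu_e}^2=\sum_i|U_{ei}|^2m_i^2,\qquad
m_{ee}=\Big|\sum_iU_{ei}^2m_i\Big| .
\end{equation}
At 90\% confidence level (CL) one has $m_{\nu_e}<0.45$~eV \cite{katrin} and $m_{ee}<0.028$--$0.122$~eV \cite{kz}.

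Cosmology is sensitive to the density $\omega_\nu=\Sigma/(93.14\eV)$, where $\omega_X\equiv\Omega_Xh^2$, but its bounds depend on the assumed expansion history. Gonzalez-Garcia, Maltoni and Salvado \cite{ggms} found that a 95\% bound of $0.36$~eV in $\Lambda$CDM became $0.76$~eV once curvature, extra radiation and a constant equation of state $w$ were allowed. It was $1.5$~eV if galaxy surveys entered only through baryon acoustic oscillations (BAO). Today DESI and CMB data give $0.064$~eV in $\Lambda$CDM and $0.16$~eV for $w=w_0+w_a(1-a)$ \cite{desi}, and the result still varies with the model \cite{giare,params}.

The most general study known to us is that of Qu et al.\ \cite{qu}. They obtain $0.152$~eV after marginalizing over $(w_0,w_a)$, and find this stable for binned and cubic $w(a)$. They also construct a combination of the primary CMB and its lensing reconstruction which needs no parametrization of the late expansion. It gives $0.41$~eV, or about $0.8$~eV without lensing. In each case robustness is checked numerically on a few families of models.

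In this article we prove robustness for all functions $w(z)\geq\wm$ at once, and we obtain bounds below $0.41$~eV for $\wm\geq-2$. We build on several earlier ideas. The geometric measurement of $\Sigma$ is explained in Refs.~\cite{lw,lk}, and Weiner \cite{weiner} traced it to the distance traveled by light during the matter era. Energy conditions were used to bound the matter density in Ref.~\cite{ss}. Lewis and Chamberlain \cite{lc} derived inequalities between BAO distances for $w\geq-1$ and those of $\Lambda$CDM, at fixed neutrino mass. Vagnozzi et al.\ \cite{vagnozzi} found numerically that non-phantom $(w_0,w_a)$ models do not weaken the mass bound. The use of duality to obtain confidence bounds in function spaces is known from inverse problems \cite{stark}. What is new here is an inequality which is exactly linear in the data and covers phantom dark energy and closed space, the mass bounds which follow from it, and a companion inequality for lensing.

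Section~\ref{sec:inputs} describes the cosmologies, the data and the statistical method. The inequalities are proved in Sec.~\ref{sec:proof} and evaluated in Sec.~\ref{sec:results}. We add the oscillation results in Sec.~\ref{sec:osc} and summarize in Sec.~\ref{sec:summary}.

\section{Cosmological Inputs and Data Analysis}
\label{sec:inputs}

We write $x=1+z$ and measure lengths in units of the sound horizon $r_d$ at the drag epoch. The observables are the transverse distance $D(x)=D_M/r_d$ and the radial distance $R(x)=c/(Hr_d)$. The Friedmann equation is
\begin{equation}
\frac1{R^2}=\frac{x^3+\epsilon_\gamma x^4+x^3\mathcal E(x)+u(x)}{L^2}+Kx^2,
\qquad
L\equiv\frac{2997.92\ {\rm Mpc}}{\sqrt{\omega_{cb}}\;r_d}.
\label{eq:fried}
\end{equation}
Densities are in units of the present density $\omega_{cb}=\omega_c+\omega_b$ of cold matter, so $\epsilon_\gamma=\omega_\gamma/\omega_{cb}$ and $K=\omega_k/(\omega_{cb}L^2)$. With $\chi=\int_1^xR\,dx'$ one has $D=\sinh(\sqrt K\chi)/\sqrt K$. The neutrino term is
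\begin{equation}
\mathcal E(x)=\int\!\sqrt{m^2+q^2x^2}\;dn,\qquad
\int\! m\,dn=f\equiv\frac{\omega_\nu}{\omega_{cb}},\qquad
\int\! q\,dn\equiv\epsilon_\nu ,
\end{equation}
where the positive measure $dn$ runs over mass states and comoving momenta $q$. We set $\epsilon=\epsilon_\gamma+\epsilon_\nu$.

The function $u$ contains the dark energy and any other component. For a given $\wm\leq-1$ we assume only that
\begin{equation}
u\geq0,\qquad x^{N-3}\,u(x)\ \text{is non-decreasing},\qquad N\equiv-3\wm\geq3 .
\label{eq:class}
\end{equation}
For a single fluid this says $w(z)\geq\wm$. No smoothness or upper limit on $w$ is required. For $\wm<-1$ we shall use the monotonicity only at $z\geq0.934$. Condition~\eqref{eq:class} is preserved when a non-negative, non-decreasing function is added to $u$, so it allows for extra radiation.

\begin{table}[t]\centering
\begin{tabular}{|c|c||c|c|c|}\hline
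$i$&$z_i$&$D_i$&$R_i$&correlation\\\hline
1&0.510&$13.588\pm0.167$&$21.863\pm0.425$&$-0.459$\\
2&0.706&$17.351\pm0.177$&$19.455\pm0.330$&$-0.404$\\
3&0.934&$21.576\pm0.152$&$17.641\pm0.193$&$-0.416$\\
4&1.321&$27.601\pm0.318$&$14.176\pm0.221$&$-0.434$\\
5&2.330&$39.32\pm0.33$&$8.600\pm0.066$&$+0.225$\\\hline
\end{tabular}
\caption{DESI DR2 distances from galaxies \cite{desi} and from the Lyman-$\alpha$ forest, including its Alcock--Paczy\'nski measurement \cite{lya}.}
\label{tab:data}
\end{table}

The BAO data are listed in Table~\ref{tab:data}. As usual we treat the bins as independent Gaussian measurements at their effective redshifts. We omit the lowest DESI bin, which measures a nonlinear combination of $D$ and $R$, and the quasar bin, whose errors are much larger.

For the CMB we use the Planck PR4 analysis of Lemos and Lewis \cite{ll}, in which lensing and the late integrated Sachs--Wolfe effect are fitted empirically:
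\begin{equation}
\omega_b=0.02223\pm0.00015,\quad
\omega_c=0.1192\pm0.0013,\quad
100\,\theta_*=1.04103\pm0.00026 .
\label{eq:cmb}
\end{equation}
These values assume standard physics before recombination. They were derived for $\Sigma=0.06$~eV, and we assume that they also apply to the larger masses considered here. Such neutrinos are still relativistic at recombination, and the unlensed CMB then constrains essentially $\omega_{cb}$ alone \cite{lk}. The effect of a residual shift is given in Sec.~\ref{sec:results}.

We take the sound horizon from Ref.~\cite{aubourg},
\begin{equation}
r_d=55.154\ {\rm Mpc}\;\,\omega_{cb}^{-0.25351}\,\omega_b^{-0.12807}\,
e^{-72.3(\omega_\nu+0.0006)^2},
\label{eq:rd}
\end{equation}
whose stated accuracy is $0.021\%$ for $\Sigma<0.6$~eV. We work in this range; larger masses are excluded independently \cite{qu}. The distance to last scattering, at $x_*=1091$, is $D_*=(r_*/r_d)/\theta_*$. The Planck fits \cite{planck} give $r_*/r_d=144.46/147.21$ at $\omega_b=0.02212$ and $144.39/147.05$ at $\omega_b=0.02236$. We interpolate this as $0.9816+2.5(\omega_b-0.02223)$, with an additional error of $10^{-4}$. The central values are then
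\begin{gather}
D_*=94.291,\qquad L=54.065\;e^{72.3(\omega_\nu+0.0006)^2},\nonumber\\
f=\Sigma/(13.173\eV),\qquad
\epsilon_\gamma=1.748\times10^{-4},\qquad
\epsilon_\nu=1.209\times10^{-4}.
\end{gather}

Our analysis rests on the following result, proved in the next section. \emph{Every flat cosmology satisfying Eq.~\eqref{eq:class} obeys}
\begin{equation}
T(\Sigma)\equiv\sum_{i=1}^5(\lambda_iD_i+\beta_iR_i)+\alpha(\Sigma)\,L-D_*\;\geq\;0,
\qquad
\alpha(\Sigma)=G(\Sigma)+\frac{\gamma}{\sqrt{1+f}},
\label{eq:main}
\end{equation}
\emph{with $G$ given by Eq.~\eqref{eq:G} and the constants of Table~\ref{tab:weights}. The same holds in closed space under the mild conditions \eqref{eq:mild}. In open space $T\geq-KD_*^3/6$.} The constants are fixed by $\wm$, the redshifts, the error bars and a reference value $\Omega_m=0.3$. They are not fitted to the measured distances.

Let $\hat T(\Sigma)$ be the value of $T$ computed from the data. At the true $\Sigma$ it is Gaussian with a non-negative mean, whatever the dark energy is. If $\sigma$ is an upper bound on its standard deviation and $\Phi$ is the normal distribution function, then
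\begin{equation}
{\rm Prob}\big[\Phi(\hat T(\Sigma)/\sigma)<0.05\big]\leq0.05
\label{eq:plain}
\end{equation}
for every flat or closed cosmology in the class. Rejecting the masses for which this event occurs gives a 95\% CL bound. To avoid profiting from a downward fluctuation, our main results use the ${\rm CL}_s$ rule \cite{read}, which rejects $\Sigma$ only if
\begin{equation}
\Phi(\hat T(\Sigma)/\sigma)<0.05\;\Phi(\hat T(0)/\sigma).
\label{eq:cls}
\end{equation}
This rejects less often, so coverage is preserved. For a linear response it coincides with the Bayesian limit for a uniform prior on $\Sigma\geq0$, which is the convention of Refs.~\cite{ggms,qu}.

We write $\sigma^2=\sigma_{\rm BAO}^2+\sigma_{\rm CMB}^2$, with $\sigma_{\rm BAO}$ computed from Table~\ref{tab:data}. The errors on $\omega_c$, $\omega_b$ and $\theta_*$ are propagated to first order and added linearly, which covers any correlation among them:
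\begin{equation}
2.27\times10^{-3}\,\alpha L+\big|6.0\times10^{-4}\,\alpha L-0.036\big|+0.0236 .
\end{equation}
We evaluate this at $\Sigma=0$ and ignore the dependence of $\alpha$ on $\omega_{cb}$, which partly cancels that of $L$. Both choices are conservative. Adding the errors of the formulas for $r_d$ and $r_*/r_d$ in quadrature gives $\sigma_{\rm CMB}$.

\section{Inequalities for Arbitrary Dark Energy}
\label{sec:proof}

\paragraph{The neutrino density.}
We first remove the dependence on the individual masses. Let $P=\epsilon_\nu x$ and $\bar{\mathcal E}=\sqrt{f^2+P^2}$. The triangle inequality for the vectors $(m,qx)$ gives $\mathcal E\geq\bar{\mathcal E}\geq P$. The Cauchy--Schwarz inequality gives
\[
x\mathcal E'=\int\frac{q^2x^2\,dn}{\sqrt{m^2+q^2x^2}}\geq\frac{P^2}{\mathcal E},
\]
while $x\bar{\mathcal E}'=P^2/\bar{\mathcal E}$. Therefore
\begin{equation}
\frac{d}{dx}\big[x^3(\mathcal E-\bar{\mathcal E})\big]\geq
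x^2(\mathcal E-\bar{\mathcal E})\Big(3-\frac{P^2}{\mathcal E\bar{\mathcal E}}\Big)\geq0 .
\end{equation}
So $x^3(\mathcal E-\bar{\mathcal E})$ can be absorbed in $u$ without leaving the class \eqref{eq:class}. For $K=0$, and for either ordering, Eq.~\eqref{eq:fried} becomes
\begin{equation}
V(x)\equiv\frac{L^2}{x^3R^2}=1+r(x)+\frac{u(x)}{x^3},\qquad
r(x)=\epsilon_\gamma x+\sqrt{f^2+\epsilon_\nu^2x^2}.
\end{equation}
The function $r$ increases, and $f\leq r\leq f+\epsilon x$. With $\xi=(1+r)^{-1/2}$ and $\xi_0=(1+f)^{-1/2}$ it follows that
\begin{equation}
\xi_0-\tfrac12\epsilon x\leq\xi(x)\leq\xi_0 .
\label{eq:xi}
\end{equation}

\paragraph{A linear relation between two redshifts.}
Take $y\leq x$ and set $\tau=(y/x)^N$. Equation~\eqref{eq:class} gives $u(x)/x^3\geq\tau\,u(y)/y^3$. Since $r(y)\leq r(x)$, this implies $V(x)\geq(1-\tau)(1+r(x))+\tau V(y)$. For any number $e\geq0$ we can write this as
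\begin{equation}
\frac{V(x)}{1+e\tau}\geq\frac{1-\tau}{1+e\tau}\,\big(1+r(x)\big)
+\frac{\tau(1+e)}{1+e\tau}\;\frac{V(y)}{1+e}.
\end{equation}
The two weights on the right are non-negative and sum to one. The function $t^{-1/2}$ is decreasing and convex, so Jensen's inequality yields
\begin{equation}
x^{3/2}R(x)\leq
\frac{(1-\tau)\,\xi(x)\,L+\tau\,(1+e)^{3/2}\,y^{3/2}R(y)}{(1+e\tau)^{3/2}} .
\label{eq:two}
\end{equation}
This is linear in $R$ and $L$, although nothing has been expanded. The choice of $e$ affects its strength but not its validity. We take $e=7/(3y^3)$, the ratio of vacuum energy to matter for $\Omega_m=0.3$.

\paragraph{Distance intervals.}
Set $y=x_i$, $e_i=7/(3x_i^3)$ and $x_6=x_*$, and integrate Eq.~\eqref{eq:two}:
\begin{equation}
D_{i+1}-D_i\leq b_iR_i+L\int_{x_i}^{x_{i+1}}W_i\,\xi\,dx,\qquad
W_i=\frac{x^{-3/2}(1-\tau)}{(1+e_i\tau)^{3/2}}.
\label{eq:int}
\end{equation}
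We define $\gamma_i=\int W_i\,dx$ for $i=3,4$, and $\gamma_5=\int(W_5-x^{-3/2})\,dx$. The binomial series gives
\begin{align}
b_i&=x_i(1+e_i)^{3/2}\sum_{k\geq0}\binom{-3/2}{k}e_i^k\,M_{k+1},
\qquad M_k=\frac{1-(x_i/x_{i+1})^{kN+1/2}}{kN+1/2},\nonumber\\
\gamma_i&=x_i^{-1/2}\Big[\sum_{k\geq0}\binom{-3/2}{k}e_i^k\,(M_k-M_{k+1})-\delta_{i5}M_0\Big].
\label{eq:series}
\end{align}
These converge quickly, because $e_{3,4,5}=0.32256,\ 0.18662,\ 0.06319$. Their values are in Table~\ref{tab:coef}.

\begin{table}[t]\centering
\begin{tabular}{|c||c|c|c||c|c|c|}\hline
$\wm$&$b_3$&$b_4$&$b_5$&$\gamma_3$&$\gamma_4$&$\gamma_5$\\\hline
$-1$&0.28240&0.51510&0.99251&0.02089&0.07158&$-0.16323$\\
$-3/2$&0.25777&0.42772&0.69554&0.03017&0.09630&$-0.11439$\\
$-2$&0.23528&0.36002&0.53534&0.03860&0.11541&$-0.08804$\\
$-3$&0.19675&0.26635&0.36651&0.05294&0.14182&$-0.06027$\\\hline
\end{tabular}
\caption{The coefficients of Eq.~\eqref{eq:series}.}
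\label{tab:coef}
\end{table}

For $i=3,4$ we use $\xi\leq\xi_0$ and obtain
\begin{equation}
D_{i+1}-D_i\leq b_iR_i+\gamma_i\,\xi_0L .
\label{eq:seg}
\end{equation}
In the last interval $0\leq x^{-3/2}-W_5\leq(1+\frac32e_5)\,\tau x^{-3/2}$. Together with Eq.~\eqref{eq:xi} this gives
\begin{equation}
\int_{x_5}^{x_*}W_5\,\xi\,dx\leq\int_{x_5}^{x_*}x^{-3/2}\xi\,dx+\gamma_5\xi_0
+\frac\epsilon2\,\frac{(1+\frac32e_5)\sqrt{x_5}}{N-1/2},
\end{equation}
and the last term is below $0.4\,\epsilon$ for all $N\geq3$.

The remaining integral carries most of the dependence on $\Sigma$. Write $r=\epsilon x+f\varphi(x/x_\nu)$, where $x_\nu=f/\epsilon_\nu$ and $\varphi(t)=\sqrt{1+t^2}-t\leq1$. From $(1+s)^{-3/2}\geq1-\frac32s$ we have
\begin{equation}
(1+\epsilon x)^{-1/2}-\xi=\frac12\int_0^{f\varphi}\frac{ds}{(1+\epsilon x+s)^{3/2}}
\geq\frac{f\varphi}{2}\Big(1-\frac{3f}4-\frac{3\epsilon x}2\Big).
\label{eq:phi}
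\end{equation}
To integrate this we need two Beta integrals,
\begin{equation}
\int_0^\infty\frac{1-\varphi}{t^{3/2}}\,dt=\frac{\Gamma(-\frac14)^2}{4\sqrt\pi}<3.389,\qquad
\frac32\int_0^\infty\frac{\varphi}{t^{1/2}}\,dt=\frac{\Gamma(\frac14)^2}{2\sqrt\pi}<3.709 .
\end{equation}
The second bounds the term in $\epsilon x$. The first, with $1-\varphi\geq t-t^2/2$ below $t_5=x_5/x_\nu$ and $\varphi\leq1/(2t)$ above $t_*=x_*/x_\nu$, gives
\[
\int_{t_5}^{t_*}t^{-3/2}\varphi\,dt\geq2t_5^{-1/2}-3.389+2t_5^{1/2}-\tfrac13t_5^{3/2}-\tfrac13t_*^{-3/2}.
\]
Collecting the terms we find
\begin{equation}
D_*-D_5\leq b_5R_5+(G+\gamma_5\xi_0)L,
\label{eq:last}
\end{equation}
where
\begin{align}
G&=2\sqrt{x_5^{-1}+\epsilon}-2\sqrt{x_*^{-1}+\epsilon}+0.4\,\epsilon-\tfrac12f\,\Psi,
\label{eq:G}\\
\Psi&=\Big(1-\frac{3f}4\Big)\Big[\frac2{\sqrt{x_5}}-\frac{3.389}{\sqrt{x_\nu}}
+\frac{2\sqrt{x_5}}{x_\nu}-\frac{x_5^{3/2}}{3x_\nu^2}-\frac{x_\nu}{3x_*^{3/2}}\Big]
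-3.709\,\epsilon\sqrt{x_\nu}.\nonumber
\end{align}
Where this expression for $\Psi$ is negative (masses of a few meV or less) we replace it by zero. This is allowed because the left side of Eq.~\eqref{eq:phi} is non-negative.

\paragraph{The case $\wm<-1$.}
Adding Eqs.~\eqref{eq:seg} and \eqref{eq:last} bounds $D_*$ starting from any of $D_3$, $D_4$ and $D_5$. We average the three bounds with the rounded inverse-variance weights of these distances, $\lambda_{3,4,5}=0.70,\ 0.15,\ 0.15$. The result is Eq.~\eqref{eq:main} with
\begin{equation}
\beta_{3,4,5}=0.70\,b_3,\ 0.85\,b_4,\ b_5,\qquad
\gamma=0.70\,\gamma_3+0.85\,\gamma_4+\gamma_5 .
\end{equation}

\begin{table}[t]\centering\small
\begin{tabular}{|c||c|c|c|}\hline
$\wm$&$\lambda_1,\dots,\lambda_5$&$\beta_1,\dots,\beta_5$&$\gamma$\\\hline
$-1$&0.27, 0.26, 0.40, 0.10, 0.08&0.08206, 0.10, 0.21, 0.09, 0&$0.13207$\\
$-3/2$&0, 0, 0.70, 0.15, 0.15&0, 0, 0.18044, 0.36356, 0.69554&$-0.01141$\\
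$-2$&0, 0, 0.70, 0.15, 0.15&0, 0, 0.16469, 0.30602, 0.53534&$0.03708$\\
$-3$&0, 0, 0.70, 0.15, 0.15&0, 0, 0.13773, 0.22640, 0.36651&$0.09733$\\\hline
\end{tabular}
\caption{The constants of Eq.~\eqref{eq:main}.}
\label{tab:weights}
\end{table}

\paragraph{The case $\wm=-1$.}
Here the low-redshift data are also useful. Let $E=\sqrt{x^3+7/3}$. For $N=3$, Eq.~\eqref{eq:two} and $\xi\leq\xi_0$ imply that
\begin{equation}
Z(x)\equiv E^3R-\xi_0L\,x^3\quad\text{is non-increasing.}
\end{equation}
Define a signed measure $\mu$ on $[1,x_5]$ and a function $S$ by
\begin{equation}
\int R\,d\mu=\sum_i(\lambda_iD_i+\beta_iR_i)-D_5-b_5R_5,\qquad
S(x)=\int_{[1,x]}\frac{d\mu}{E^3}.
\end{equation}
Thus $\mu$ has density $\sum_{x_i>x}\lambda_i-1$ and point masses $\beta_i-\delta_{i5}b_5$. Suppose that $S\geq0$ and $S(x_5)=0$. Integration by parts gives $\int Z\,dS=-\int S\,dZ\geq0$, and hence
\begin{equation}
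\int R\,d\mu\geq\xi_0L\int x^3\,dS=\xi_0L\int\frac{d\mu}{E}.
\end{equation}
Combining this with Eq.~\eqref{eq:last} proves Eq.~\eqref{eq:main}, with $\gamma=\gamma_5-\int d\mu/E$.

We choose the weights which minimize $\sigma_{\rm BAO}$ subject to $S(x_5)=0$, round them to two decimals, set $\beta_5=0$, and readjust $\beta_1$ to restore the constraint. It remains to check that $S\geq0$. With $J=\int_1^xdx'/E$ and $Q=\int_1^xdx'/E^3=[J+2x/E-2/E(1)]/7$ we find
\begin{center}
\begin{tabular}{|c||c|c|c|c|c|}\hline
$i$&1&2&3&4&5\\\hline
$J(x_i)$&0.24571&0.32268&0.40160&0.51379&0.71910\\
$Q(x_i)$&0.058118&0.070029&0.079526&0.089069&0.098082\\
$10^3S$ just below $x_i$&6.39&10.40&11.48&10.75&4.03\\
$10^3S(x_i)$&12.30&15.47&18.58&12.33&0\\\hline
\end{tabular}
\end{center}
Since $S$ starts at zero and is monotonic between the nodes, it is non-negative everywhere. The same table gives $\int d\mu/E=-0.29530$, and so $\gamma=0.13207$.

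\paragraph{Curvature.}
For $K>0$ the curvature term can be absorbed in $u$, so Eq.~\eqref{eq:main} holds with $\chi$ in place of $D$. Since $\lambda_i\geq0$, $\chi_i\leq D_i$ and $\chi_*\geq D_*-KD_*^3/6$, we obtain
\begin{equation}
T\geq-KD_*^3/6\simeq-338\,\omega_k .
\label{eq:open}
\end{equation}

For $K<0$ we assume that the BAO tracers lie on our side of the equator of the three-sphere, and that
\begin{equation}
D_i\leq D_*,\qquad 2L^3+\sum_i\lambda_iD_i^3\leq D_*^3 .
\label{eq:mild}
\end{equation}
The measured ratio of the two sides of the last condition is $0.40$. Let $\tilde R$ and $\tilde D$ be the distances in the flat model with the same densities, so that $\tilde R^{-2}=R^{-2}+|K|x^2$. They obey Eq.~\eqref{eq:main}. Because $\tilde R\leq Lx^{-3/2}$,
\begin{equation}
0\leq R-\tilde R\leq Lx^{-3/2}\big[(1-|K|L^2/x)^{-1/2}-1\big].
\end{equation}
The right side is well defined, since $|K|L^2<|K|D_*^2\leq1$. Its integral over $x\geq1$ is $2\Delta(L)$, where $\Delta(s)=\arcsin(\sqrt{|K|}\,s)/\sqrt{|K|}-s$. It follows that
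\[
\tilde D_*\geq\chi_*-2\Delta(L)\geq D_*+\Delta(D_*)-2\Delta(L),\qquad
\tilde D_i\leq\chi_i=D_i+\Delta(D_i).
\]
We insert these and $\tilde R_i\leq R_i$ in the flat inequality, whose $\lambda_i$ and $\beta_i$ are all non-negative:
\begin{equation}
T\geq\Delta(D_*)-2\Delta(L)-\sum_i\lambda_i\Delta(D_i)\geq0 .
\end{equation}
The last step follows from Eq.~\eqref{eq:mild}, because $\Delta(s)/s^3$ increases with $s$. This completes the proof of Eq.~\eqref{eq:main}.

\paragraph{CMB lensing.}
For $w\geq-1$ the other main probe of $\Sigma$ is also one-sided. Consider a flat model with $w\geq-1$ whose dark energy does not cluster and is negligible at recombination. Compare it with the $\Lambda$CDM model which has the same early parameters, neutrino masses and $D_*$. We use linear sub-horizon growth and the Limber approximation. In conformal time $\eta=\chi_*-\chi$, the cold matter contrast $\delta$ and the potential $\psi$ at wavenumber $k$ obey
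\begin{equation}
(\delta'/x)'=C\,\delta,\qquad k^2\psi=-C\,x\,\delta,\qquad
C=\frac{3}{2L^2}\Big(1+f\,\frac{\delta_\nu}{\delta}\Big).
\end{equation}
We take $\delta_\nu/\delta\geq0$ to be the same function of $k$ and $\eta$ in both models. This is exact in the free-streaming and clustering limits, and an approximation between them. \emph{Under these assumptions $C_\ell^{\phi\phi}\leq C_{\ell,\Lambda}^{\phi\phi}$ at every multipole.}

To see this, recall that at fixed $D_*$ the condition $w\geq-1$ implies $D(x)\geq D_\Lambda(x)$ for all $x\leq x_*$ \cite{lc}. Indeed $R-R_\Lambda$ changes sign once, from positive to negative, and has zero integral. Hence $x(\eta)\leq x_\Lambda(\eta)$. As in Ref.~\cite{alam}, write the growth equation in integral form,
\begin{equation}
\delta(\eta)=\delta_0+\int_0^\eta d\eta'\,x(\eta')\Big[p_0+\int_0^{\eta'}d\eta''\,C\,\delta\Big],
\end{equation}
where the growing-mode initial data $\delta_0,p_0\geq0$ are common to both models. Every term of the iterative solution is non-negative and increases with the function $x$. Therefore $\delta\leq\delta_\Lambda$ and $|\psi|\leq|\psi_\Lambda|$ at each $k$ and $\chi$. The Limber formula integrates $\psi^2$ over $\chi$ with a positive weight which is the same in both models, and the claim follows.

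Let $A$ be any positively weighted sum of lensing band powers. Then $T+\kappa\,[A-A_\Lambda(\Sigma)]$ is not controlled for $\kappa>0$, but
\begin{equation}
T(\Sigma)+\kappa\,[A_\Lambda(\Sigma)-A]\geq0\qquad\text{for every }\kappa\geq0 .
\end{equation}
Lensing can thus be added to the test for the whole class using $\Lambda$CDM spectra alone. Computing those requires a Boltzmann code, and none of the numbers below uses this extension.

\section{Results of the Cosmological Analysis}
\label{sec:results}

Our results are presented in Tables~\ref{tab:T} and \ref{tab:bounds}. They follow from direct evaluation of the formulas above; no Markov chains or simulations are involved. In each column of Table~\ref{tab:T}, $\hat T$ falls almost linearly with $\Sigma$, and the bounds are read off by interpolation. At 95\% CL, for $\Omega_k\leq0$,
\begin{equation}
\Sigma<\begin{cases}
0.16\eV&\text{for all }w(z)\geq-1,\\
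0.31\eV&\text{for all }w(z)\geq-3/2,\\
0.37\eV&\text{for all }w(z)\geq-2 .
\end{cases}
\label{eq:bounds}
\end{equation}
In the last two cases the dark energy density at $z<0.934$ may be any non-negative function. The class $w\geq-2$ contains the whole 95\% range of constant $w$ in Ref.~\cite{ggms}. It also contains the phantom-crossing best fits to DESI, CMB and supernova data in Ref.~\cite{desi}.

\begin{table}[t]\centering
\begin{tabular}{|c|c|c||r|r|r|r|}\hline
&&&\multicolumn{4}{c|}{$\hat T(\Sigma)$ for $\wm=$}\\
$\Sigma$ (eV)&$G$&$L$&$-1$&$-3/2$&$-2$&$-3$\\\hline
0&1.02702&54.067&$-0.187$&$0.079$&$0.230$&$0.431$\\
0.06&1.02558&54.071&$-0.276$&$0.008$&$0.152$&$0.347$\\
0.10&1.02431&54.076&$-0.349$&$-0.055$&$0.086$&$0.276$\\
0.15&1.02265&54.084&$-0.443$&$-0.136$&$0.001$&$0.185$\\
0.20&1.02094&54.095&$-0.537$&$-0.216$&$-0.084$&$0.095$\\
0.30&1.01749&54.122&$-0.718$&$-0.373$&$-0.249$&$-0.081$\\
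0.35&1.01575&54.140&$-0.806$&$-0.449$&$-0.329$&$-0.166$\\
0.40&1.01401&54.159&$-0.891$&$-0.522$&$-0.406$&$-0.248$\\
0.50&1.01054&54.205&$-1.052$&$-0.662$&$-0.554$&$-0.404$\\
0.60&1.00710&54.259&$-1.202$&$-0.792$&$-0.690$&$-0.549$\\\hline
\end{tabular}
\caption{The statistic of Eq.~\eqref{eq:main} evaluated on the data.}
\label{tab:T}
\end{table}

\begin{table}[t]\centering
\begin{tabular}{|l||c|c|c|c|}\hline
$\wm$&$-1$&$-3/2$&$-2$&$-3$\\\hline
$\sum_i(\lambda_iD_i+\beta_iR_i)$&31.436&39.460&36.989&33.932\\
$\sigma_{\rm BAO}$&0.093&0.143&0.134&0.126\\
$\sigma_{\rm CMB}$&0.168&0.152&0.156&0.163\\
$\sigma$&0.192&0.208&0.206&0.206\\
Threshold on $\hat T$ from Eq.~\eqref{eq:cls}&$-0.461$&$-0.385$&$-0.353$&$-0.341$\\\hline
${\rm CL}_s$ bound (eV), $\Omega_k\leq0$&\bf0.16&\bf0.31&\bf0.37&\bf0.46\\
Bound from Eq.~\eqref{eq:plain} (eV), $\Omega_k\leq0$&0.08&0.28&0.36&0.46\\
${\rm CL}_s$ bound (eV), $\omega_k\leq5\times10^{-4}$&0.21&0.40&0.47&0.57\\\hline
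\end{tabular}
\caption{Errors and 95\% CL upper bounds on $\Sigma$. In the last row $\hat T$ is increased by $0.169$, following Eq.~\eqref{eq:open}.}
\label{tab:bounds}
\end{table}

The inequalities lose little. If radiation is neglected, Eq.~\eqref{eq:two} is an equality when $u=\frac73(1+f)(x_i/x)^{N-3}$ in each interval. This history belongs to the class, so for the chosen weights the coefficient of $L$ cannot be appreciably lowered. For $N=3$ it is a cosmological constant, and our weights are the minimum-variance weights of that model. The geometric test therefore extends from $\Lambda$ to all $w(z)\geq-1$ at almost no cost. As a check, the $\Lambda$CDM fit of Ref.~\cite{ll}, with $h=0.6749$ and $\Sigma=0.06$~eV, predicts $\sum_i(\lambda_iD_i+\beta_iR_i)=31.76$. This gives $T=0.05$, which is positive and only a quarter of $\sigma$.

For $w\geq-1$ the plain test \eqref{eq:plain} gives $\Sigma<0.08$~eV, and the lightest inverted spectrum has a $p$-value below $0.04$. This limit has correct coverage. However, it benefits from $\hat T$ being one standard deviation below zero already at $\Sigma=0$, so we do not adopt it.

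The bounds \eqref{eq:bounds} are between four and nine times smaller than the BAO-based bound of Ref.~\cite{ggms}. Much of that gain comes from newer data and from our restrictions on curvature and extra radiation. The more relevant comparison is with Ref.~\cite{qu}, whose bounds use present data and do not vary either of these. All three of our bounds lie below its parametrization-free limit of $0.41$~eV, the first by a factor of $2.5$. They need no prediction of the lensing amplitude, so they are unaffected by dark energy clustering. In exchange we require a floor on $w$, and for $\wm=-3$ our bound is the weaker one. We do not improve on the limits found within specific parametrizations, such as $0.064$~eV and $0.152$~eV, which cover much smaller sets of histories.

Three limitations should be kept in mind. First, the bounds rely on the calibration \eqref{eq:cmb}. Lowering $\omega_c$ by $5\times10^{-4}$ raises $\hat T$ by about $0.05$ and changes Eq.~\eqref{eq:bounds} to $0.17$, $0.33$ and $0.40$~eV. Second, open curvature weakens them quickly, as the last row of Table~\ref{tab:bounds} shows for $\Omega_k\simeq10^{-3}$. Third, Eq.~\eqref{eq:main} remains true with extra radiation, but $L$, $D_*$ and $\omega_{cb}$ must then be recalibrated. Our numbers are for the standard radiation content.

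\section{Combination with Oscillation Data}
\label{sec:osc}

For each ordering, $\Sigma$ is an increasing function of the lightest mass $m_0$. So is $m_{\nu_e}$, since with $c_{ij}=\cos\theta_{ij}$
\begin{equation}
m_{\nu_e}^2=m_0^2+\begin{cases}
c_{13}^2s_{12}^2\,\Delta m^2_{21}+s_{13}^2\,\Delta m^2_{31}&{\rm (N)},\\
c_{13}^2\big(|\Delta m^2_{32}|-c_{12}^2\,\Delta m^2_{21}\big)&{\rm (I)}.
\end{cases}
\end{equation}
For any Majorana phases $m_{ee}\leq\sum_i|U_{ei}|^2m_i\leq m_{\nu_e}$. The first inequality can be saturated, and the middle expression also increases with $m_0$. An upper bound on $\Sigma$ therefore carries over to both effective masses at the same CL.

The ranges are given in Table~\ref{tab:lab}. We fix the oscillation parameters to the values in Eq.~\eqref{eq:osc}, since their errors move the upper ends by less than $1$~meV. The lower ends come from oscillations alone and are central values.

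\begin{table}[t]\centering
\begin{tabular}{|c|c||c|c|c|}\hline
Dark energy&Ordering&$m_{\nu_e}$ (eV)&$m_{ee}$ (eV)&$\Sigma$ (eV)\\\hline
$w(z)\geq-1$&N&0.009--0.047&0--0.046&0.059--0.16\\
&I&0.049--0.061&0.018--0.061&0.099--0.16\\\hline
$w(z)\geq-3/2$&N&0.009--0.10&0--0.10&0.059--0.31\\
&I&0.049--0.11&0.018--0.11&0.099--0.31\\\hline
$w(z)\geq-2$&N&0.009--0.12&0--0.12&0.059--0.37\\
&I&0.049--0.13&0.018--0.13&0.099--0.37\\\hline
\end{tabular}
\caption{Ranges allowed by oscillation data and the 95\% CL bounds of Eq.~\eqref{eq:bounds}.}
\label{tab:lab}
\end{table}

The generalized cosmologies of Ref.~\cite{ggms} left room for a signal in KATRIN. Under our assumptions no history with $w\geq-2$ does so, since $m_{\nu_e}<0.13$~eV is well below its final sensitivity of about $0.3$~eV. Conversely, a future measurement of $m_{\nu_e}$ or $m_{ee}$ above about $0.06$~eV would be in conflict, at this CL, with every non-phantom dark energy in flat or closed space.

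\section{Summary}
\label{sec:summary}

We have studied what acoustic distances imply for the neutrino mass when the dark energy is a free function, restricted only by a floor on its equation of state. Convexity of the Friedmann equation leads to the exact linear inequality \eqref{eq:main}. It holds for either mass ordering and in flat or closed space, with an explicit correction in open space. It reduces the inference over all these histories to one Gaussian test.

With DESI DR2 and Planck data, and standard physics before recombination, we find $\Sigma<0.16$~eV for all $w(z)\geq-1$ and $\Sigma<0.37$~eV for all $w(z)\geq-2$, at 95\% CL. To our knowledge these are the first bounds with coverage proved over such classes, and the strongest ones for them which use no parametrization of dark energy. For smooth dark energy with $w\geq-1$ we have also shown that a cosmological constant maximizes the linear CMB lensing power, so lensing can be added to the test in the same one-sided way.

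Combined with oscillation data, the two bounds imply that $m_{\nu_e}$ and $m_{ee}$ are below $0.061$~eV and $0.13$~eV respectively.

\end{document}
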